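# A Scott-Type Bound with the Optimal Linear-Programming Slope for Absolutely Maximally Entangled States with Defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** An absolutely maximally entangled (AME) state of defect $l$ is an $(\lfloor n/2\rfloor-l)$-uniform state in $(\mathbb C^q)^{\otimes n}$. Zeng and Zhang showed that such states do not exist once $n$ exceeds a threshold that grows like $2(q^2+1)l$ for even $n$, and faster for odd $n$. We replace this slope, for both parities, by an explicit constant $1/\gamma_q$ that is about half as large. For $q\ge3$ and $l\ge60$, no such state exists when $n\ge(l+4\sqrt{l\ln l})/\gamma_q$. For every $q\ge2$, a $k$-uniform state satisfies $k/n\le\frac12-\gamma_q+o(1)$, and for qubits this constant is $1-\ln2=0.3068\ldots$. We also prove that $\frac12-\gamma_q$ is the exact asymptotic threshold of the MacWilliams linear program, and that the shadow inequalities do not lower it when $q\ge6$. The proofs rest on an infinite product that solves a Dirichlet problem between two circles.

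## 1 Introduction

A pure state in $(\mathbb C^q)^{\otimes n}$ is *$k$-uniform* if each of its $k$-party marginals is maximally mixed. Such a state is the same thing as a pure quantum code $((n,1,k+1))_q$ [1]. The Schmidt decomposition forces $k\le\lfloor n/2\rfloor$, and states attaining this value are called absolutely maximally entangled. Following [2], a state with $k=\lfloor n/2\rfloor-l$ is an *AME state of defect $l$*.

For fixed $q$ and $l$, these states exist only for bounded $n$. Scott [1] gave an explicit threshold for $l=0$, and Ning, Shi, Luo and Zhang [2] did so for $l=1,2$. The general case is the following.

**Theorem 1.1 (Zeng and Zhang [3]).** *For $q\ge2$ and $l\ge0$, there is no AME state of defect $l$ in $(\mathbb C^q)^{\otimes n}$ if*
$$
n>\begin{cases}2(l+1)q^2+2(l-1),& n\text{ even},\\ 2(l+1)(q^2+q)+2l-1,& n\text{ odd}.\end{cases}
$$

For even $n$ this gives $k/n\le q^2/(2q^2+2)+o(1)$. Smaller asymptotic constants are available elsewhere.

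- Rains [4] obtained $(1-q^{-2})/2$ in general and $(3-\sqrt3)/4$ for qubits. Shi et al. [5] obtained $3/7$ for qutrits.
- The weight enumerator of a $k$-uniform state is feasible for Delsarte's linear program with alphabet size $q^2$ and rate $1/2$, so classical bounds apply. The first linear-programming bound gives $0.316$ for $q=2$; see Ashikhmin and Litsyn [6]. Combined with shortening, as in Aaltonen's work [7], it gives $\frac{(q^2-2)\ln q^2}{2q^2\ln(q^2-1)}$ for $q\ge3$.
- Zhang and Chen [8] recently improved the Ashikhmin–Litsyn rate bound by a perturbative spectral argument.

We determine the best constant that the linear program can give. Let $U_0=0$, $U_1=1$, $U_{j+1}=qU_j-U_{j-1}$, and set
$$
\gamma_q=\frac1q\sum_{j\ge1}\frac{(-1)^{j-1}}{U_jU_{j+1}}=\frac1{q^2}-\frac1{q^2(q^2-1)}+\cdots,\qquad \delta_q=\frac12-\gamma_q .
$$
The terms alternate and decrease in size, so
$$
q^2<\frac1{\gamma_q}<\frac{q^2(q^2-1)}{q^2-2}=q^2+1+\frac2{q^2-2}.\tag{1.1}
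$$
For $q=2$ we have $U_j=j$, and hence $\delta_2=1-\ln2$.

**Theorem 1.2.** *Let $q\ge3$, $l\ge0$ and $0<\varepsilon\le1/4$. There is no AME state of defect $l$ in $(\mathbb C^q)^{\otimes n}$ if*
$$
(1-1.35\,\varepsilon)\,\gamma_q\,n\ \ge\ l+\frac13+\frac5{4\varepsilon}\ln\frac{15}{\varepsilon}.\tag{1.2}
$$
*In particular, for $l\ge60$ there is none if $n\ge\big(l+4\sqrt{l\ln l}\big)/\gamma_q$.*

By (1.1), the last threshold is below both thresholds of Theorem 1.1 for every $q\ge3$ and $l\ge80$. Its ratio to the even one tends to a limit below $1/2+O(q^{-4})$ as $l\to\infty$. The asymptotic form also holds for qubits.

**Theorem 1.3.** *Fix $q\ge2$. Every $k$-uniform state in $(\mathbb C^q)^{\otimes n}$ satisfies $k/n\le\delta_q+o(1)$ as $n\to\infty$.*

| $q$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| Zeng and Zhang [3], even $n$ | 0.400 | 0.450 | 0.471 | 0.481 | 0.486 | 0.490 |
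| Shadow bounds [4, 5] | 0.317 | 0.429 | | | | |
| First LP bound with shortening [6, 7] | 0.316 | 0.411 | 0.448 | 0.466 | 0.476 | 0.482 |
| **Theorem 1.3** | **0.307** | **0.401** | **0.441** | **0.462** | **0.473** | **0.480** |

*Table 1. Asymptotic upper bounds on $k/n$, rounded to three places.*

We have not tabulated the refinements in [7, 8]. The next theorem shows that no bound deduced from the MacWilliams or Delsarte constraints can lie below $\delta_q$.

**Theorem 1.4.** *Fix $q\ge2$ and $0<\delta<\delta_q$. For all large $n$ and all $k\le\delta n$, the enumerator constraints (2.2) are feasible. If $q\ge6$, they remain feasible after the shadow inequalities are added.*

The second assertion bears on the question about shadow methods raised at the end of [3]. It also fits the observation in [2] that those methods have produced exclusions only for $q\le5$.

For small defects we have a weaker complement. It shows that the coefficient $2l+2$ in Theorem 1.1 is not optimal for any $l\ge2$.

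**Proposition 1.5.** *Fix $l$. As $q\to\infty$, an AME state of defect $l$ in $(\mathbb C^q)^{\otimes n}$ satisfies $n\le\big(2l+6-2\sqrt{l+3}+o(1)\big)q^2$.*

The closest earlier work in method is that of Salmon [9], who showed that the *binary* Delsarte program at rate $1/2$ has threshold $1/2-1/\pi$. He later treated all binary rates [10], and both papers build on the Euclidean results in [11]. The strategy for the first part of Theorem 1.4, a Dirichlet problem followed by Cauchy's estimate, is the one Salmon uses on a half-disc. The use of contour integrals to find the signs of a dual solution appears in Rains [4].

Here the alphabet has size $q^2\ge4$, and the domain lies between two circles. We solve that Dirichlet problem and turn its solution directly into an infeasibility certificate, whereas the upper bounds in [9, 10] come from a representation-theoretic hierarchy.

**Organization.** Section 2 sets up the constraints and the infinite product. Section 3 proves Theorem 1.2, and Section 4 proves Theorems 1.3 and 1.4. The Appendix contains one technical estimate and the proof of Proposition 1.5.

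## 2 Preliminaries

Throughout, $Q=q^2$, $u=1-z$ and $v=qz$. We write $C$ for the unit circle and $f_j$ for the coefficient of $z^j$ in $f$.

### 2.1 Weight and unitary enumerators

Let $\psi$ be a pure state with marginals $\psi_S$. Its enumerators [12, 13] are
$$
A_j=\sum_{\mathrm{wt}(E)=j}|\langle\psi|E|\psi\rangle|^2,\qquad A'_i=\sum_{|S|=i}\operatorname{Tr}\psi_S^2,
$$
where $E$ runs over a tensor-product unitary error basis. They satisfy $A_i'=A'_{n-i}$ and
$$
A(z):=\sum_jA_jz^j=\sum_iA_i'\,u^{n-i}v^i.\tag{2.1}
$$
Define
$$
p(z)=\frac{1+(Q-1)z}{q},\qquad \sigma z=\frac{1-z}{1+(Q-1)z},\qquad T_nf(z)=p(z)^nf(\sigma z).
$$
Both $\sigma$ and $T_n$ are involutions, $T_{m+n}(fg)=T_mf\cdot T_ng$, and $T_1$ exchanges $u$ and $v$. The polynomials $B_j=(u+v)^{n-j}(u-v)^j$, $0\le j\le n$, form a basis of the polynomials of degree at most $n$, and $T_nB_j=(-1)^jB_j$.

### 2.2 Enumerator constraints and certificates

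**Lemma 2.1 ([12, 13, 14]; see also [2]).** *The weight enumerator of a $k$-uniform state satisfies*
$$
A_0=1,\qquad A_1=\dots=A_k=0,\qquad A_j\ge0,\qquad T_nA=A.\tag{2.2}
$$
*It also satisfies the shadow inequalities, which say that $A$ is a nonnegative combination of the $B_j$.*

The system (2.2) is equivalent to the one in [2, 3], because the conditions imposed there on $A_i'$ follow from (2.1) and (2.2).

A *certificate for $(n,k)$* is a real polynomial $F$ of degree at most $n$ such that
$$
F_0>0,\qquad F_j\ge0\ \ (j>k),\qquad T_nF=-F.
$$
In a *shadow certificate*, the last condition is relaxed to $F+T_nF=-G$, where $G=\sum_jg_jB_j$ and all $g_j\ge0$.

**Lemma 2.2.** *The system (2.2) is infeasible if and only if a certificate exists. If (2.2) together with the shadow inequalities is infeasible, a shadow certificate exists. Multiplication by $u+v$ turns a certificate of either kind for $(n,k)$ into one for $(n+1,k+1)$.*

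*Proof.* Put $\langle f,g\rangle_n=\sum_jf_jg_j\big/\big(\binom nj(Q-1)^j\big)$. For linear polynomials $\ell,\ell'$ we have $\langle\ell^n,\ell'^n\rangle_n=\langle\ell,\ell'\rangle_1^n$. Since $\langle u+v,u-v\rangle_1=0$, the $B_j$ are orthogonal.

Suppose $A$ satisfies (2.2) and $F$ is a certificate. Orthogonality gives $\langle F,A\rangle_n=0$, while the sign conditions give $\langle F,A\rangle_n>0$. So both cannot exist.

Conversely, let $K$ be the span of the $B_j$ with $j$ even, or their nonnegative cone in the shadow case. Infeasibility means $1\notin K-\operatorname{cone}\{z^j:j>k\}$. Farkas' lemma gives $F$ with $F_0>0$, $F_j\ge0$ for $j>k$, and $\langle F,K\rangle_n\le0$. The coefficients of $F$ on the even $B_j$ therefore vanish, or are nonpositive in the shadow case, as required.

The last assertion holds because $u+v=1+(q-1)z$ is fixed by $T_1$ and has positive coefficients. ∎

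### 2.3 An infinite product

For $s\ge1$ let $\Omega_s=\{z:|z|<s,\ |\sigma z|<s\}$, a $\sigma$-invariant open set. Expanding $|1-z|^2\ge|1+(Q-1)z|^2$ shows that
$$
\Delta:=\{|\sigma z|\ge1\}=\{(Q-2)|z|^2+2\operatorname{Re}z\le0\}.\tag{2.3}
$$
This disc lies in $\{|z|\le1,\ \operatorname{Re}z\le0\}$. In particular, $|\sigma z|\le1$ whenever $|z|\ge1$.

Put $e_j=1/(U_jU_{j+1})$ and
$$
\omega=u^2+quv+v^2=1+(Q-2)z+z^2,\qquad \omega_j=\omega+e_juv,\qquad R_J=\prod_{i=1}^J\frac{\omega_{2i-1}}{\omega_{2i}}.
$$
Then $T_2$ fixes $\omega$ and each $\omega_j$, so $R_J\circ\sigma=R_J$.

Let $a_j=U_{j-1}/U_{j+1}$. We have $a_1=0$ and $a_{j+1}=(1+a_j)/(Q-1-a_j)$. Hence $a_j$ increases to the root $a\le1$ of $a+1/a=Q-2$, and $a=1$ only for $q=2$. Induction gives $U_jU_{j+1}-U_{j-1}U_{j+2}=q$. Comparing the coefficients of $z^2$ and the values at $0$ and $1$, we obtain
$$
\omega_j=(1+a_jz)(1+z/a_{j+1}),\qquad \omega=(1+az)(1+z/a).\tag{2.4}
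$$
Note that $-a_{j+1}=\sigma(-1/a_j)$, so $\omega_j$ has no zero in $\Omega_{1/a_j}$.

Since $U_j\ge j$, the series $\sum e_j$ converges. Therefore
$$
R=\lim_{J\to\infty}R_J=\prod_{j\ge1}\Big(1+e_j\frac{uv}{\omega}\Big)^{(-1)^{j-1}}
$$
converges locally uniformly away from the zeros of $\omega$ and the $\omega_j$. It is holomorphic and zero-free on $\Omega_{1/a}$. Define
$$
h=\tfrac12\ln\big|\omega R^2/Q\big| .
$$

**Lemma 2.3.** *With $b_j(z)=(z+a_j)/(1+a_jz)$,*
$$
R_J(z)=\frac{1+a_{2J+1}}{z+a_{2J+1}}\prod_{j=2}^{2J}b_j(z)^{(-1)^j}.\tag{2.5}
$$
*Moreover $h(z)=\ln|p(z)|+h(\sigma z)$ and $h'(1)=\delta_q$. Finally, $h=0$ on $C$, apart from the point $-1$ when $q=2$.*

*Proof.* Formula (2.5) follows from (2.4) and $R_J(1)=1$. The functional equation follows from $T_2(\omega R^2)=\omega R^2$.

At $z=1$ we have $\omega=\omega'=Q$, $uv=0$ and $(uv/\omega)'=-1/q$. This gives $h'(1)=\frac12-\gamma_q$.

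On $C$ we have $|b_j|=1$ and $|\omega|/Q=|z+a|^2/(1+a)^2$. Letting $J\to\infty$ in (2.5) gives $h=0$ there. ∎

### 2.4 Main ideas

A certificate must carry at least half of its coefficient mass in degrees at most $k$. If it is bounded by $1$ on $C$, the maximum principle bounds it by $e^{nh}$ on $\Omega_1$. This prevents the mass from sitting below degree $nh'(1)=\delta_qn$, and gives Theorem 1.4.

For the nonexistence results, we start from a function of modulus close to $e^{nh}$. We give it a zero at $1$ and a pole just beyond $1$. The pole makes every Laurent coefficient beyond about $\delta_qn$ positive. Removing two small tails then leaves a polynomial certificate.

## 3 Proof of Theorem 1.2

In this section $0<\varepsilon\le1/4$, $r=e^{\varepsilon/5}$ and $\rho=e^\varepsilon$.

### 3.1 From a holomorphic function to a certificate

**Proposition 3.1.** *Let $q\ge2$ and $0\le k\le m$. Let $\Phi$ be holomorphic on $\Omega_s$ for some $s>\rho$ and real on the real axis, with $T_{2m}\Phi=\Phi$ and $\Phi(r)>0$. Suppose that*
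$$
\max_{|z|=\rho}|\Phi(z)|\le\frac{\varepsilon}{15}\Big(\frac\rho r\Big)^k\Phi(r)\qquad\text{and}\qquad 100\Big(\frac{1+r}{qr}\Big)^{2m+1}\le\varepsilon.\tag{3.1}
$$
*Then certificates exist for $(2m+1,k)$ and $(2m+2,k+1)$.*

*Proof.* By Lemma 2.2 it suffices to treat $n=2m+1$. Put
$$
\Psi(z)=\big((q+1)z-1\big)\,\frac{z(z-1)}{(r-z)(z-\sigma r)}\,\Phi(z).
$$
The first factor is $v-u$. The fraction is $\sigma$-invariant, since its numerator and denominator are constant multiples of $uv$ and $(z-r)\,T_1(z-r)$. Hence $T_n\Psi=-\Psi$.

**Step 1: the Laurent coefficients.** Let $\Psi_j$ be the Laurent coefficients of $\Psi$ on $C$, which are real. The only pole in $1\le|z|\le\rho$ is at $r$, so
$$
|\Psi_j-c\,r^{-j}|\le M\rho^{-j},\qquad c=\frac{((q+1)r-1)(r-1)}{r-\sigma r}\,\Phi(r)>0,\qquad M=\max_{|z|=\rho}|\Psi|.
$$
On $|z|=\rho$ we have $|z-1|/|z-r|\le(\rho-1)/(\rho-r)$. Also $|\sigma r|\le(r-1)/4<0.013$. Therefore
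$$
\frac Mc\le\frac{q+2}{q}\cdot\frac\rho r\cdot\frac{1+|\sigma r|}{1-|\sigma r|}\cdot\frac{r(\rho-1)}{(r-1)(\rho-r)}\cdot\frac{\max_{|z|=\rho}|\Phi|}{\Phi(r)}.
$$
The first factor is at most $2$ and the third is at most $1.03$. The fourth equals $1+\frac1{r-1}+\frac1{\rho/r-1}$, which is at most $6.5/\varepsilon$. Thus (3.1) gives $M\le0.9\,c\,(\rho/r)^{k+1}$, and so
$$
\tfrac1{10}\,c\,r^{-j}\le\Psi_j\le2c\,r^{-j}\qquad(j>k).\tag{3.2}
$$

**Step 2: the polynomial.** The series $E(z)=\sum_{j>n}\Psi_jz^j$ converges for $|z|<r$. So $T_nE$ is holomorphic on $\{|\sigma z|<r\}$, which contains $\{|z|\ge1\}$, and it is $O(|z|^n)$ at infinity. On $\Omega_r$ define
$$
F=\Psi-E+T_nE .
$$
Then $T_nF=-F$.

The function $\Psi-E=\sum_{j\le n}\Psi_jz^j$ extends holomorphically to $|z|\ge1$ with growth $O(|z|^n)$. Hence $F$ extends to $\{|\sigma z|<r\}$ with the same growth. Consequently $-T_nF$ is holomorphic on $|z|<r$, its singularity at $\sigma(\infty)$ being removable. These two extensions agree on $\Omega_r$ and together cover $\mathbb C$. By Liouville's theorem, $F$ is a polynomial of degree at most $n$.

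**Step 3: the signs.** On $|z|=r$ we have $|\sigma z|\le1$ and $|p(z)\,\sigma z|=|1-z|/q\le(1+r)/q$. By (3.2), (3.1) and $r-1\ge\varepsilon/5$,
$$
|T_nE(z)|\le\frac{2c}{r-1}\Big(\frac{1+r}{qr}\Big)^n\le\frac c{10}.
$$
So the $j$th Laurent coefficient of $T_nE$ has modulus at most $c\,r^{-j}/10$. With (3.2), this gives $F_j\ge0$ for $k<j\le n$.

Finally, $\Psi(1)=0$ and $T_nE(1)=q^nE(0)=0$. Hence $F(1)=-E(1)<0$, and $F_0=-T_nF(0)=-q^{-n}F(1)>0$. ∎

### 3.2 The choice of $\Phi$

Let $q\ge3$ and assume (1.2). Put
$$
\kappa=1.35,\qquad m=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad k=m-l,\qquad N=\Big\lfloor\frac{2m}{1+\kappa\varepsilon}\Big\rfloor,\qquad \Phi=\omega^mR^N .
$$
Condition (1.2) ensures $k\ge0$. The function $\Phi$ is holomorphic on $\Omega_{1/a}$, where $1/a>6$. It is fixed by $T_{2m}$ and is positive on $[1,\rho]$. The following claim is proved in the Appendix.

**Claim 3.2.** *(i) $\max_{|z|=\rho}|\Phi(z)|=\Phi(\rho)$. (ii) $zh'(z)\le\delta_q$ for $1\le z\le\rho$.*

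On $[1,\rho]$, the function $\ln\Phi$ differs from $Nh+(m-N/2)\ln\omega$ by a constant. By (1.1) we have $1/Q<\frac87\gamma_q$, so on this interval
$$
\frac{z\omega'}{\omega}=1+\frac{z-1/z}{Q-2+z+1/z}\le1+\frac{2\sinh\varepsilon}{Q}\le1+2\kappa\varepsilon\gamma_q .
$$
Claim 3.2(ii) now gives $z\Phi'/\Phi\le m-L$, where
$$
L=\gamma_q\big(N-(2m-N)\kappa\varepsilon\big)\ge\gamma_q\big((1-\kappa\varepsilon)n-3\big)\ge l+\frac5{4\varepsilon}\ln\frac{15}\varepsilon .
$$
Here we used $2m\ge n-2$, $\gamma_q<1/9$ and (1.2). Since $\ln(\rho/r)=4\varepsilon/5$,
$$
\frac{\Phi(\rho)}{\Phi(r)}\le\Big(\frac\rho r\Big)^{m-L}\le\frac\varepsilon{15}\Big(\frac\rho r\Big)^k .
$$
With Claim 3.2(i), this is the first condition in (3.1).

The second condition holds because $(1+r)/(qr)\le2/3$ and (1.2) forces $n\ge45\ln(15/\varepsilon)$. Proposition 3.1 therefore gives a certificate for $(n,\lfloor n/2\rfloor-l)$ in both parities. By Lemmas 2.1 and 2.2, no AME state of defect $l$ exists.

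For the last assertion, let $l\ge60$ and $y=\sqrt{(\ln l)/l}\le0.262$, and take $\varepsilon=0.8y$. If $\gamma_qn\ge l(1+4y)$, the left side of (1.2) is at least
$$
l+ly(2.92-4.32y)\ge l+1.78\,ly .
$$
On the other hand, $\ln(15/\varepsilon)\le\frac12\ln l+2.24\le1.05\,ly^2$ and $\frac13\le0.03\,ly$. So the right side is at most $l+1.68\,ly$, and (1.2) holds. ∎

## 4 The Asymptotic Bound for $k$-Uniform States and Its Optimality

### 4.1 Proof of Theorem 1.3

For $q\ge3$, Theorem 1.2 gives $\lfloor n/2\rfloor-k\ge(1-1.35\varepsilon)\gamma_qn-O_\varepsilon(1)$ for every small $\varepsilon$, which suffices.

For $q=2$ the singularities of $R$ accumulate at $-1\in C$, so we truncate the product. Fix $\delta_2<\delta<1/2$ and put $\varphi=\omega R_J^2$. As in Lemma 2.3,
$$
\frac{\varphi'(1)}{\varphi(1)}=1-\sum_{j\le2J}(-1)^{j-1}e_j\ \longrightarrow\ 2\delta_2\qquad(J\to\infty).
$$
Choose $J$ and $\delta'<\delta$ so that $\varphi'(1)/\varphi(1)<2\delta'$.

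Write $z=\rho e^{i\theta}$ with $\rho=e^\varepsilon$, and let $x=\cos\theta$. Then $|\omega|=|1+z|^2=2\rho(x+\cosh\varepsilon)$. By (2.5), as $\varepsilon\to0$,
$$
\frac{d}{dx}\ln|\varphi|=\frac1{x+\cosh\varepsilon}-\frac1{x+c_J}+o(1),\qquad c_J=\frac{a_{2J+1}+1/a_{2J+1}}2>1,
$$
uniformly for $x\in[-1,1]$. The difference of the two fractions is bounded below by a positive constant.

We can therefore fix $\varepsilon$ so small that $\rho<1/a_{2J}$, the maximum of $|\varphi|$ on $|z|=\rho$ is $\varphi(\rho)$, and $z\varphi'/\varphi\le2\delta'$ on $[1,\rho]$. Then $\Phi=\varphi^m$ satisfies
$$
\max_{|z|=\rho}|\Phi|\le(\rho/r)^{2\delta'm}\,\Phi(r).
$$
Also $(1+r)/(2r)<1$. So (3.1) holds with $m=\lfloor(n-1)/2\rfloor$ and $k=\lceil\delta n\rceil-1$ for all large $n$. Hence no $\lceil\delta n\rceil$-uniform state exists for large $n$. ∎

### 4.2 Proof of Theorem 1.4

**Lemma 4.1.** *Let $q\ge2$ and $0<r<1$. Then $h(z)\le h(r)$ for all $z\in\Omega_1$ with $|z|=r$. If $P$ is a polynomial of degree at most $n$ with $|P|\le1$ and $|T_nP|\le1$ on $C$, then $|P|\le e^{nh(r)}$ on $|z|=r$.*

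*Proof.* Put
$$
h_J^-=\tfrac12\ln|\omega R_J^2/Q|,\qquad h_J^+=h_J^-+\ln|\omega_{2J+1}/\omega| .
$$
These functions are harmonic on $\Omega_1$ and converge to $h$ there. They satisfy the same functional equation as $h$.

For $z\in C$, the quantity $\chi(t)=\ln\frac{|z+t|}{1+t}$ is nonincreasing in $t\in[0,1]$. By (2.4) and (2.5),
$$
h_J^-=\chi(a)-\chi(a_{2J+1})\le0,\qquad h_J^+=\chi(a_{2J+2})-\chi(a)\ge0\qquad\text{on }C.
$$
When $q=2$, $h_J^\pm$ tends to $\pm\infty$ at $-1$, which is the favourable sign in each case.

On the other boundary circle $\sigma C$, it follows that $h_J^-\le\ln|p|\le h_J^+$. There we also have $|p|=|1-z|/q\le1$ and $|P|\le|p|^n$. The maximum principle and the limit $J\to\infty$ give
$$
h\le0\qquad\text{and}\qquad|P|\le e^{nh}\qquad\text{on }\Omega_1.\tag{4.1}
$$

On the open unit disc, define $V=h$ on $\Omega_1$ and $V=\ln(|1-z|/q)$ on $\Delta$. This function is continuous by Lemma 2.3. On $\Delta$ we have $|P(z)|\le|p(z)\,\sigma z|^n=e^{nV(z)}$, so $|P|\le e^{nV}$ throughout the disc.

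Apply this with $n=1$ to $P=z$ and to $P=(1-z)/q$, which $T_1$ exchanges. The first choice gives $\ln|z|\le V\le0$. The second gives $V\ge\ln(|1-z|/q)$, with equality on $\sigma C$, so $V$ is subharmonic.

The least harmonic majorant of $V$ is thus $0$. The Riesz decomposition [15, §4.5] yields
$$
V(z)=-\frac12\int\ln\Big(1+\frac{(1-|z|^2)(1-|\zeta|^2)}{|z-\zeta|^2}\Big)\,d\mu(\zeta).
$$
Here $\mu$ is a positive measure, invariant under conjugation, and supported on $\sigma C\subset\{\operatorname{Re}\zeta\le0\}$.

For $|z|=r$, the logarithm is a convex decreasing function of $|z-\zeta|^2$. Moreover,
$$
\tfrac12\big(|z-\zeta|^2+|z-\bar\zeta|^2\big)=r^2+|\zeta|^2-2\operatorname{Re}z\operatorname{Re}\zeta\le|r-\zeta|^2 .
$$
Pairing $\zeta$ with $\bar\zeta$ gives $V(z)\le V(r)=h(r)$. Both assertions follow. ∎

Now suppose the system in question is infeasible. By Lemma 2.2 there is a certificate or a shadow certificate $F$. After multiplying by $u+v$ if necessary, we may assume that $n$ is even and $k\le\delta n+1$. Write $F+T_nF=-G$, with $G=0$ for an ordinary certificate, and normalize so that $\sum_j|F_j|=1$.

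Evaluation at $0$ gives $F_0+q^{-n}F(1)=-\sum_jg_j$. Hence $F(1)<0$. Together with the signs of the $F_j$, this gives
$$
\sum_jg_j\le q^{-n},\qquad \sum_{j\le k}|F_j|>\frac12.\tag{4.2}
$$

Since $h(1)=0$ and $h'(1)=\delta_q>\delta$, we can fix $r\in(1/2,1)$ with $h(r)<\delta\ln r$. We show below that
$$
|F|\le c_r\,e^{nh(r)}\qquad\text{on }|z|=r,\tag{4.3}
$$
with $c_r$ independent of $n$ and $F$. Cauchy's estimate then gives
$$
\sum_{j\le k}|F_j|\le c_r(k+1)\,r^{-k}e^{nh(r)}\longrightarrow0,
$$
which contradicts (4.2) for large $n$.

**The case without shadow inequalities.** Here $G=0$, and (4.3) is Lemma 4.1.

**The case with shadow inequalities, $q\ge6$.** Let $W=(\omega R^2/Q)^{n/2}$ and $\Theta=F/W$. The function $W$ is holomorphic and zero-free near $\overline{\Omega_1}$, with $T_nW=W$ and $|W|=e^{nh}$. Thus $|\Theta|\le1$ on $C$.

Consider the circle $\Gamma=\{|u|=|v|\}$, which has diameter $[-\frac1{q-1},\frac1{q+1}]$. By (2.3), it separates $\Delta$ from $C$. The map $\sigma$ inverts $v/u$, so $\sigma z=\bar z$ on $\Gamma$. Consequently
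$$
2\operatorname{Re}\Theta=\Theta+\Theta\circ\sigma=-G/W\qquad\text{on }\Gamma .
$$

On $\Gamma$, the number $t=u/v+v/u$ lies in $[-2,2]$, and $\omega=uv(q+t)$. So $uv/\omega>0$, and $R\ge1$ because the $e_j$ decrease. Since $q\ge6$, we also have $|\omega|\ge4|u|^2$. By (4.2),
$$
|G|\le q^{-n}(2|u|)^n\le|W|\qquad\text{on }\Gamma .
$$

The maximum principle now gives $|\operatorname{Re}\Theta|\le1$ in the ring between $\Gamma$ and $C$. The circle $|z|=r$ is a compact subset of this ring. The gradient estimate for harmonic functions therefore bounds $|\Theta'|$ on it, independently of $n$ and $F$. As $\Theta(r)$ is real, $|\Theta|\le c_r$ on that circle. The first assertion of Lemma 4.1 gives (4.3). ∎

## 5 Conclusion

The proof of Theorem 1.3 produces certificates for (2.2). Together with Theorem 1.4, it shows that the largest $k$ for which (2.2) is feasible is $(\delta_q+o(1))n$ for every $q\ge2$. Equivalently, $1/\gamma_q$ is the smallest slope in $l$ that a Scott-type bound derived from these constraints can have. For $q\ge6$ this remains true with the shadow inequalities.

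Several questions are left open. We do not improve Theorem 1.1 for $l\le1$, and for small $l\ge2$ we do so only when $q$ is large. The qubit bound is asymptotic. We do not determine whether the shadow inequalities lower $\delta_q$ for $2\le q\le5$. Finally, Theorem 1.4 concerns the linear program and does not assert that the corresponding states exist.

## References

1. A. J. Scott, Multipartite entanglement, quantum-error-correcting codes, and entangling power of quantum evolutions, *Phys. Rev. A* 69 (2004), 052330.
2. Y. Ning, F. Shi, T. Luo and X. Zhang, Linear programming bounds on $k$-uniform states, arXiv:2503.02222.
3. S. Zeng and X. Zhang, An explicit Scott-type bound for absolutely maximally entangled states with arbitrary defect, arXiv:2606.01943.
4. E. M. Rains, New asymptotic bounds for self-dual codes and lattices, *IEEE Trans. Inf. Theory* 49 (2003), 1261–1274.
5. F. Shi, Y. Ning, Q. Zhao and X. Zhang, Bounds on $k$-uniform quantum states, *IEEE Trans. Inf. Theory* 71 (2025), 413–425.
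6. A. Ashikhmin and S. Litsyn, Upper bounds on the size of quantum codes, *IEEE Trans. Inf. Theory* 45 (1999), 1206–1215.
7. M. Aaltonen, A new upper bound on nonbinary block codes, *Discrete Math.* 83 (1990), 139–160.
8. Y.-X. Zhang and J.-L. Chen, The first and second linear programming bounds for quantum codes and their spectral improvements, arXiv:2611.35732.
9. A. Salmon, The half-rate linear programming bound for binary codes is $\frac12-\frac1\pi$, arXiv:2609.03736.
10. A. Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.
11. OpenAI, *Ten Advances in Mathematics and Theoretical Computer Science* (2026), Chapters 1 and 2.
12. P. W. Shor and R. Laflamme, Quantum analog of the MacWilliams identities for classical coding theory, *Phys. Rev. Lett.* 78 (1997), 1600–1602.
13. E. M. Rains, Quantum weight enumerators, *IEEE Trans. Inf. Theory* 44 (1998), 1388–1394.
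14. F. Huber, C. Eltschka, J. Siewert and O. Gühne, Bounds on absolutely maximally entangled states from shadow inequalities, and the quantum MacWilliams identity, *J. Phys. A* 51 (2018), 175301.
15. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
16. V. I. Levenshtein, Krawtchouk polynomials and universal bounds for codes and designs in Hamming spaces, *IEEE Trans. Inf. Theory* 41 (1995), 1303–1321.

## A Appendix

### Proof of Claim 3.2

For $q\ge3$ we have $a<0.146$, $a\rho<0.19$ and $\frac{1+a}{1-a}\le\frac3{\sqrt5}<\kappa$. Also $\cosh\varepsilon<1.04$. Put
$$
f(t)=\frac{2t}{1+2tx+t^2},\qquad g(t)=tf'(t)=\frac{2t(1-t^2)}{(1+2tx+t^2)^2}.
$$
For $0<t\le0.19$ and $-1\le x\le1.04$, the function $g$ is increasing in $t$, because
$$
\frac{g'}g=\frac1t-\frac{2t}{1-t^2}-\frac{4(x+t)}{1+2tx+t^2}\ge5.26-0.40-4.16>0 .
$$

**(i)** Let $z=\rho e^{i\theta}$ and $x=\cos\theta$. Then
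$$
\frac d{dx}\ln|1+tz|^2=f(t\rho),\qquad \frac d{dx}\ln|z+t|^2=f(t/\rho).
$$
The function $D(t)=f(t\rho)-f(t/\rho)$ is increasing on $(0,a]$, since $tD'(t)=g(t\rho)-g(t/\rho)>0$. By (2.5),
$$
\frac d{dx}\ln|R_J|^2=\sum_{i=1}^J\big(D(a_{2i+1})-D(a_{2i})\big)-f(a_{2J+1}\rho)\ge-f(a\rho).
$$
Letting $J\to\infty$ and using (2.4), we get
$$
\frac d{dx}\ln|\Phi|^2\ge m\big(f(a\rho)+f(a/\rho)\big)-Nf(a\rho).
$$

The ratio $f(a/\rho)/f(a\rho)$ is smallest at $x=-1$, where it equals
$$
\Big(\frac{1-a\rho}{\rho-a}\Big)^2=\Big(\frac{1-\tau}{1+\tau}\Big)^2,\qquad \tau=\frac{1+a}{1-a}\tanh\frac\varepsilon2\le\frac{\kappa\varepsilon}2 .
$$
Therefore
$$
m\Big(1+\frac{f(a/\rho)}{f(a\rho)}\Big)\ge2m\,\frac{1+\tau^2}{(1+\tau)^2}\ge\frac{2m}{1+2\tau}\ge N .
$$
So $|\Phi|$ is nondecreasing in $x$, which proves (i).

**(ii)** Now let $1\le z\le\rho$ and $x=(z+1/z)/2$, and put $P(t)=(1-t^2)/(1+2tx+t^2)$. Logarithmic differentiation of (2.4) and (2.5) gives
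$$
zh'(z)=\lim_{J\to\infty}\sum_{j=2}^{2J}(-1)^jP(a_j)-\tfrac12P(a).
$$
Since $\partial_xP=-g$ and $g$ is increasing, the $x$-derivative of each partial expression is at most $-g(a_2)+\frac12g(a)$.

For $x\ge1$ the function $g(t)/t$ is decreasing. Hence
$$
\frac{g(a)}{g(a_2)}\le\frac a{a_2}=a(Q-1)=1+a+a^2<2 .
$$
So $zh'(z)$ is nonincreasing in $x$, and it is at most its value $\delta_q$ at $z=1$. ∎

### Proof of Proposition 1.5

The argument applies the cubic test polynomial of Levenshtein [16] to a shortened enumerator. By Theorem 1.1, it suffices to consider a sequence of states with $q\to\infty$ and $n/(2q^2)\to\lambda\in(0,\infty)$. We show that $\lambda\le l+3-\sqrt{l+3}$.

Put $k=\lfloor n/2\rfloor-l$. By (2.1),
$$
M_i:=\frac{q^iA_i'}{\binom ni}=1+\sum_{j>k}A_j\frac{\binom ij}{\binom nj},\qquad M_{n-i}=q^{n-2i}M_i .
$$
For $i\le k$ we have $M_i=1$. For $k<j\le i<n/2$ we have $\binom ij\big/\binom{n-k}j=O(n^{-(n-k-i)})$. Comparing with $M_{n-k}=q^{n-2k}$ gives $M_i-1=O(q^{2i-n})=o(1)$. Hence $M_i\sim q^{2i-n}$ for $i>n/2$.

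Let $s=\lfloor n/2\rfloor+4$ and $d=l+3$. Let $X\in\{0,\dots,d\}$ be the random variable that takes the value $s-j$ with probability proportional to $A_j\binom sj/\binom nj$, for $k<j\le s$. For $i\le3$,
$$
\mathbb E\binom Xi=\binom si\frac{M_{s-i}-1}{M_s-1}\longrightarrow\frac{\lambda^i}{i!}.
$$
So the mean, variance and third central moment of $X$ all tend to $\lambda$. In particular, $w=d-\lambda>0$.

The inequality $\mathbb E\big[(d-X)(X-\lambda+\lambda/w)^2\big]\ge0$ becomes, in the limit,
$$
\lambda w-\lambda-\lambda^2/w\ge0 .
$$
This says $w^2\ge w+\lambda=d$. Therefore $\lambda\le d-\sqrt d$. ∎
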